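\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\epsilon}{\varepsilon}

\title[Alternating Galois groups over function fields]{Polynomials with alternating Galois group\break over function fields}
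\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\F_q$ be a fixed finite field of large characteristic $p$, and consider the monic polynomials of degree $n$ over $\F_q[t]$ of height at most $H$. We prove that the number with Galois group $A_n$ is $O(H^{(4n+5)/9+\eta})$, where $\eta\ll_n1/\log p$. Bary-Soroker, Ben-Porath and Matei conjectured that over the integers the exponent is exactly $n/2$. Our bound settles the function field form of their conjecture in large characteristic for every $n\ge11$: the predicted upper bound holds, and the predicted lower bound is false. It also gives negative answers, in this setting, to two problems that they posed. For $n\ge28$, almost no polynomial with square discriminant has group $A_n$, and a proper subgroup of $A_n$ occurs more often than $A_n$ by a power of $H$.

The proof bounds the dimension of a family of polynomials with square discriminant in two ways. Local conditions at the branch points control families that move in many directions. Families that move in few directions degenerate to pencils with even monodromy, to which Castelnuovo's method applies. We also determine the exponent for all square discriminants to within $1+\eta$, and show that no polynomial parametrization over a box can produce the conjectured lower bound over the integers when $n\ge11$.
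\end{abstract}
\maketitle

\section{Introduction}

Bhargava proved that $O_n(H^{n-1})$ monic integer polynomials of degree
$n\ge3$ and height at most $H$ fail to have Galois group $S_n$
\cite{Bhargava}. The irreducible exceptions are known to number
$o(H^{n-1})$ for $n=3,4$, by Chow and Dietmann \cite{ChowDietmann}, and
for $n\ge40$, by Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver,
Sawin and Shusterman \cite{Strong}. Conditional results appear in
\cite{BL}. The hardest group to count is $A_n$. For $n\ge4$,
Bary-Soroker, Ben-Porath and Matei \cite[Conjecture~1.1]{BBM} predict that
the number $N(A_n;H)$ of polynomials with this group satisfies
\begin{equation}\label{eq:conjecture}
 H^{n/2}\ll N(A_n;H)\ll H^{n/2+\epsilon}.
\end{equation}

Their evidence comes from square discriminants. They construct only about
$H^{n/4}$ polynomials with group $A_n$, but for even $n$ they find
$\gg H^{(n-1)/2}$ whose group is a proper subgroup of $A_n$. Since larger
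Galois groups are expected to be more common, they ask whether almost
every polynomial with square discriminant has group $A_n$
\cite[Problem~1.4]{BBM}. More generally, they ask whether
\begin{equation}\label{eq:monotone}
 G_1\le G_2\le S_n\quad\Longrightarrow\quad N(G_1;H)\ll N(G_2;H)
\end{equation}
\cite[Problem~1.5]{BBM}.

We decide these three questions over $\F_q[t]$, for a fixed field $\F_q$
of large characteristic and all but a few small degrees. The upper bound
in \eqref{eq:conjecture} holds with a saving linear in $n$. The lower
bound therefore fails, and both problems have negative answers. For the
other function field regime, in which the coefficients are linear in $t$
and $q$ grows, see Kaltofen \cite{Kaltofen}. Our results do not decide the
original questions over $\Z$.

\subsection{Counting functions and the main results}
Let $n\ge4$, and let $\F_q$ have characteristic $p>2n$. Put $H=q^h$ with
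$h\ge1$ an integer, and consider the $(qH)^n$ polynomials
\begin{equation}\label{eq:family}
 f=x^n+a_{n-1}(t)x^{n-1}+\cdots+a_0(t),\qquad \deg a_i\le h,
\end{equation}
with $a_i\in\F_q[t]$. From now on $N(G;H)$ counts those that are separable
and whose Galois group over $\F_q(t)$ is conjugate to $G\le S_n$. Let
$N_\square(H)$ count those whose discriminant is a nonzero square. Implied
constants may depend on $n$ and $q$, and lower bounds are asserted for
sufficiently large $H$. Put
\[
 \eta=\frac{4n\log(2n)}{\log p}.
\]

\begin{theorem}\label{thm:main}
For $n\ge4$ and $p>2n$,
\[
 N(A_n;H)\le q^{2n}H^{(4n+5)/9+\eta}.
\]
\end{theorem}

Square discriminants as a whole have exponent close to $n/2$. Define
\[
 \sigma(n)=\frac n2\quad(n\text{ even}),\qquad
 \sigma(n)=\frac n2-\frac{n-5}{6(n-1)}\quad(n\text{ odd}).
\]

\begin{theorem}\label{thm:square}
For $n\ge4$ and $p>2n$,
\[
 H^{\lfloor n/2\rfloor-1/2}\ll N_\square(H)\le q^nH^{\sigma(n)+\eta}.
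\]
\end{theorem}

In the next two statements $q$ is fixed and only $H$ tends to infinity.

\begin{corollary}\label{cor:conjecture}
Suppose that $n\in\{7,9\}$ or $n\ge11$, and that $p\ge(2n)^{720n}$. Then
\[
 N(A_n;H)\ll H^{n/2-1/20}.
\]
Thus over $\F_q[t]$ the upper bound in \eqref{eq:conjecture} is true and
the lower bound is false.
\end{corollary}

Let $W_n$ be the group of signed permutations of $\lfloor n/2\rfloor$
letters with an even number of sign changes. It acts by even permutations
on the $2\lfloor n/2\rfloor$ signed letters. After adding a fixed point
when $n$ is odd, we regard it as a subgroup of $A_n$.

\begin{corollary}\label{cor:monotone}
Suppose that $n\ge28$, or that $n\ge20$ is even, and that
$p\ge(2n)^{720n}$. Then
\[
 \frac{N(A_n;H)}{N_\square(H)}\le\frac{N(A_n;H)}{N(W_n;H)}\ll H^{-1/20}.
\]
In particular \eqref{eq:monotone} fails over $\F_q[t]$, and for even $n$
it fails for a pair of transitive groups.
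\end{corollary}

\subsection{The method and its limits}
The polynomials \eqref{eq:family} with square discriminant form a variety
of degree at most exponential in $h$. In large characteristic it is
therefore enough to bound the dimension of each component. This reduction
is standard in work on Manin's conjecture over function fields, as is the
study of a family through the sheaf generated by its tangent vectors; see
\cite{LRT}. Write the dimension of a component as $ah$, and let $\rho$ be
the rank of that sheaf. Up to small errors, we prove
\begin{equation}\label{eq:two}
 a\le n+1-\rho,\qquad\qquad 2a\le\rho+\frac{n+2}3.
\end{equation}
The sum of these inequalities is Theorem~\ref{thm:main}.

The first inequality holds on every component with nonzero discriminant.
It rests on the absence of transpositions from inertia, which is also the
basis of Bhargava's sieve. On its own it gives only about $n/2$, as it
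must, because of the group $W_n$. The second inequality distinguishes
$A_n$ from $W_n$. We fix $f$ at slightly more than $h/2$ values of $t$ and
let it tend to infinity, as in the bend-and-break argument of Miyaoka and
Mori \cite{MiyaokaMori}. At each fixed value there appears a pencil with
even monodromy. Such pencils form a family of dimension at most $(n+2)/3$,
unless an involution of $\PP^1$ interchanges three pairs of roots.

Both arguments differentiate or degenerate the coefficients of the
$a_i(t)$, and we know of no substitute for these operations over $\Z$.
We do not expect the constant $4/9$ to be best possible.

\section{Even polynomials and involutions}\label{sec:even}

We first carry the construction of \cite[Theorem~1.3]{BBM} over to
$\F_q[t]$.

\begin{lemma}\label{lem:lower}
We have $N(W_n;H)\gg H^{\lfloor n/2\rfloor-1/2}$.
\end{lemma}
\begin{proof}
Put $r=\lfloor n/2\rfloor$, and write
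\[
 x^{n-2r}\prod_{i=1}^r(x^2-z_i^2)
 =x^{n-2r}\bigl(x^{2r}+c_1x^{2r-2}+\cdots+c_{r-1}x^2+(-1)^rc_r^2\bigr),
\]
where $c_r=z_1\cdots z_r$. The $c_i$ are $W_n$-invariant, and
$[\F_q(z):\F_q(c)]\le2^{r-1}r!=|W_n|$. Hence the generic Galois group is
$W_n$.

As $\F_q(t)$ is Hilbertian, some $c\in\F_q[t]^r$ gives a separable
polynomial with this group. By Chebotarev's theorem, there are finitely
many primes not dividing its discriminant whose Frobenius classes exhaust
the conjugacy classes of $W_n$. Any tuple congruent to $c$ modulo these
primes gives a subgroup of $W_n$ meeting every conjugacy class, and such a
subgroup is $W_n$. There are $\gg H^{r-1/2}$ of these tuples with
$\deg c_i\le h$ for $i<r$ and $\deg c_r\le h/2$. At most two of them give
the same polynomial.
\end{proof}

The roots of these polynomials are paired by $x\mapsto-x$. We detect such
pairings by a single invariant. For a monic polynomial $f$ with roots
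$x_1,\ldots,x_n$, put
\begin{equation}\label{eq:Theta}
 \Theta(f)=\prod_{(i_1,\ldots,i_6)}\det
 \begin{pmatrix}
 1&x_{i_1}+x_{i_2}&x_{i_1}x_{i_2}\\
 1&x_{i_3}+x_{i_4}&x_{i_3}x_{i_4}\\
 1&x_{i_5}+x_{i_6}&x_{i_5}x_{i_6}
 \end{pmatrix}.
\end{equation}
The product runs over ordered sextuples of distinct indices, and is $1$ if
$n<6$. By symmetry, $\Theta$ is an integer polynomial in the coefficients
of $f$. The graph of an involution of $\PP^1$ has an equation
$\alpha+\beta(x+y)+\gamma xy=0$. Hence $\Theta(f)=0$ whenever an
involution, defined over any extension field, interchanges three disjoint
pairs of roots.

\begin{lemma}\label{lem:Theta}
If $n\ge8$ and $f$ is separable with Galois group $A_n$ over some field,
then $\Theta(f)\ne0$.
\end{lemma}
\begin{proof}
Suppose, after relabelling, that the determinant for $(1,\ldots,6)$
vanishes. Applying the three-cycle $(6\,7\,8)$ shows that it still
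vanishes when $x_6$ is replaced by $x_7$. Since it has degree at most one
in $x_6$, it vanishes for every value of $x_6$. But its value at $x_6=x_1$
is $\pm(x_2-x_5)(x_1-x_3)(x_1-x_4)\ne0$.
\end{proof}

\section{The square-discriminant locus}\label{sec:locus}

Let $k$ be algebraically closed, of characteristic zero or $p>2n$. Put
$\theta=0$ in the first case, and
$\theta=\eta/2=2n\log(2n)/\log p$ in the second. Let $V_h$ be the vector
space of $g\in k[t,x]$ with $\deg_xg<n$ and $\deg_tg\le h$. Define
\[
 \cS_h=\{f\in x^n+V_h:\disc_x(f)\text{ is a square in }k[t]\},
\]
where zero counts as a square. This set is closed, because squaring of
polynomials of bounded degree induces a morphism of projective spaces. Our
upper bounds will follow from a geometric statement.

\begin{theorem}\label{thm:dimension}
Let $n\ge4$, and let $Z$ be an irreducible component of $\cS_h$.
\begin{enumerate}[(a)]
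\item If $Z$ contains a polynomial $f_0$ with $\disc(f_0)\ne0$, then
\[
 \dim Z\le(\sigma(n)+\theta)h+n.
\]
\item If $Z$ contains a polynomial $f_0$ with
$\disc(f_0)\Theta(f_0)\ne0$, then
\[
 \dim Z\le\Bigl(\frac{4n+5}9+\theta\Bigr)h+2n.
\]
\end{enumerate}
\end{theorem}

The degree of $\cS_h$ enters twice, first in counting points and then in
controlling inseparability.

\begin{lemma}\label{lem:degree}
The degrees of the components of $\cS_h$ have sum at most $(2n)^{2nh}$.
If $k=\overline\F_q$, a component $Z$ contains at most
$q^{\dim Z}\deg Z$ polynomials with coefficients in $\F_q$.
\end{lemma}
\begin{proof}
The discriminant has degree at most $(2n-2)h$ in $t$. The pairs $(f,y)$
with $\deg y\le(n-1)h$ and $\disc(f)=y^2$ are thus cut out by at most
$2nh$ equations of degree at most $2n$. B\'ezout's inequality
\cite{Heintz} bounds the sum of the degrees of their components by
$(2n)^{2nh}$. The linear projection to $f$ does not increase this sum.

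The second assertion holds for every irreducible affine variety, by
induction on the dimension. Choose a coordinate that is nonconstant on the
variety, and intersect with the $q$ hyperplanes on which it takes a value
in $\F_q$.
\end{proof}

\begin{lemma}\label{lem:inseparable}
Let $Z$ be a component of $\cS_h$, and let $\pi$ be an affine-linear map
on $x^n+V_h$. At the generic point of $Z$, the differential of $\pi|_Z$
has rank at least $\dim\pi(Z)-\theta h$.
\end{lemma}
\begin{proof}
In characteristic zero this is generic smoothness. In characteristic $p$,
put $d=\dim Z$ and $e=\dim\pi(Z)$. Choose coordinates $z_1,\ldots,z_e$ of
$\pi$ that are algebraically independent on $Z$. Complete them by
coordinates of $V_h$ to a transcendence basis $z_1,\ldots,z_d$ of $k(Z)$.
Since all the $z_i$ are affine-linear,
\[
 [k(Z):k(z)]\le\deg Z\le p^{\theta h}.
\]
If $j=\dim\Omega_{k(Z)/k(z)}$, then $p^j=[k(Z):k(Z)^pk(z)]$, so
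$j\le\theta h$. The differentials $dz_1,\ldots,dz_d$ span a space of
dimension $d-j$. The first $e$ of them therefore span a space of dimension
at least $e-j$.
\end{proof}

\section{Tangent vectors and ramification}\label{sec:tangent}

Fix a component $Z$ of $\cS_h$, of dimension $d$, on which the
discriminant is not identically zero. Let $f$ be its generic point, and
put $\Delta=\disc_x(f)$. Adjoin the roots of $\Delta$ to $k(Z)$, and let
$F$ be a separable closure of the resulting field. Each root $b$ of
$\Delta$ has even multiplicity $v_b$.

Since $k$ is perfect, the $F$-vector space $\Der_k(F)$ has dimension $d$.
We let derivations act on $F(t)[x]$ with $\delta t=\delta x=0$, and put
\[
 T=\{\delta f:\delta\in\Der_k(F)\}\subseteq V_h\otimes_kF.
\]
This is a subspace of the generic tangent space of $Z$, with scalars
extended to $F$. The partial derivatives of $f$ are denoted by $f_t$ and
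$f_x$.

\begin{lemma}\label{lem:T}
We have $\dim T\ge d-\theta h/3$. Moreover, some $\delta_0\in\Der_k(F)$
satisfies $\delta_0f=f_x$.
\end{lemma}
\begin{proof}
A derivation is determined by $\delta f$ and the values $\delta b$.
Suppose that $\delta f=0$, and let $c$ be the leading coefficient of
$\Delta$. Then
\[
 0=\frac{\delta\Delta}{\Delta}
  =\frac{\delta c}c-\sum_b\frac{v_b\,\delta b}{t-b}.
\]
Thus $\delta b=0$ unless $v_b$ vanishes in $k$. The map
$\delta\mapsto\delta f$ is consequently injective in characteristic zero.
In characteristic $p$ its kernel has dimension at most
$\deg\Delta/(2p)\le nh/p\le\theta h/3$.

For the second assertion, list the distinct roots as $b_1,\ldots,b_r$, and
let $Z'$ be the closure of $(f,b_1,\ldots,b_r)$ in $Z\times\A^r$. It lies
in the closed set of $(g,\beta_1,\ldots,\beta_r)$ for which
$\prod_j(t-\beta_j)^{v_{b_j}}$ divides $\disc(g)$. That set is
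quasi-finite over the part of $Z$ where $\disc(g)\ne0$, so $Z'$ is one of
its components. Translations of $x$ preserve discriminants and form a
connected group. They therefore preserve $Z$, and then $Z'$.
Differentiating this action gives a derivation of $k(Z')$ sending $f$ to
$f_x$. It extends to the separable closure $F$.
\end{proof}

The next proposition expresses the conditions that ramification imposes on
$T$. It makes no assumption on the singularities or the irreducibility of
the curve $f=0$.

\begin{proposition}\label{prop:bundle}
There is a vector bundle $\cE$ on $\PP^1_F$, whose generic fibre is the
space of polynomials over $F(t)$ of degree less than $n$, such that:
\begin{enumerate}[(a)]
\item $T\subseteq H^0(\cE)$;
\item $\deg\cE\le h$;
\item the global sections of $\cE(h)$ span its generic fibre.
\end{enumerate}
\end{proposition}
\begin{proof}
We specify a lattice at each place of $F(t)$. At finite places not
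dividing $\Delta$, take the polynomials with integral coefficients.

Let $b$ be a root of $\Delta$. Put $O=F[[t-b]]$ and $A=O[x]/(f)$, and
identify $A$ with the polynomials over $O$ of degree less than $n$. The
field $F$ is separably closed, and $n!$ is invertible in it. The
normalization $\widetilde A$ is therefore a product of rings $F[[s]]$ with
$s^e=t-b$. Its discriminant has valuation $\iota=\sum(e-1)$, the index of
an inertia generator. Hence $\widetilde A/A$ has length $(v_b-\iota)/2$.
In particular $\iota$ is even.

The trace dual of $A$ is $f_x^{-1}A$, and it contains $\widetilde A$. So
$f_x\widetilde A$ is contained in $A$, with colength
\[
 v_b-\frac{v_b-\iota}2=\frac{v_b+\iota}2.
\]
Define the lattice at $b$ to be
\[
 E_b=f_x\widetilde A+Of_t\subseteq A.
\]
Write $\dot x=dx/dt$, so that $f_t=-f_x\dot x$. We always have
$(t-b)\dot x\in\widetilde A$, and $\dot x\in\widetilde A$ if $\iota=0$.
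Thus $E_b/f_x\widetilde A$ has length at most one, and is zero if
$\iota=0$. Since $\iota\ne1$, it follows that
\begin{equation}\label{eq:colength}
 \operatorname{length}(A/E_b)\ge v_b/2.
\end{equation}

For $\delta\in\Der_k(F)$, let $\delta'$ act on each $F((s))$ by applying
$\delta$ to the coefficients. Then $\delta't=\delta b$. The derivation
$\delta'-(\delta b)\,d/dt$ therefore extends $\delta$ and kills $t$.
Applying it to the equation $f(t,x)=0$ gives
\[
 \delta f=-f_x\,\delta'x-(\delta b)f_t\in E_b.
\]

At infinity, the roots $x_1,\ldots,x_n$ of $f$ lie in $F((t^{-1/n!}))$.
Extend $\deg$ to this field, and put $\deg^+=\max(0,\deg)$. Gauss's lemma
gives
\begin{equation}\label{eq:Gauss}
 \sum_i\deg^+x_i=\deg_tf\le h.
\end{equation}
Let $E_\infty$ be the lattice of polynomials $g$ over $F((1/t))$, of
degree less than $n$, with
\[
 \deg g(x_i)\le\deg f_x(x_i)+\deg^+x_i\qquad(1\le i\le n).
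\]
Letting $\delta$ act on the coefficients of the series $x_i$, we have
$(\delta f)(x_i)=-f_x(x_i)\delta x_i$ and $\deg\delta x_i\le\deg x_i$.
Hence $\delta f\in E_\infty$. This proves (a).

If $g_1,\ldots,g_n$ is a basis of $E_\infty$, then
$\det(g_j(x_i))$ has degree at most $\deg\Delta+h$, by \eqref{eq:Gauss}.
This determinant is the product of a Vandermonde determinant, of degree
$\frac12\deg\Delta$, and the determinant of the coefficients of the $g_j$.
The latter has degree at most $\frac12\deg\Delta+h$. To obtain
$\deg\cE$ we subtract the colengths at the finite places, whose sum is at
least $\frac12\deg\Delta$ by \eqref{eq:colength}. This proves (b).

Finally, write $f(X)/(X-x)=\sum_{j=0}^{n-1}\zeta_j(x)X^j$ over
$F[t][x]/(f)$. The $\zeta_j$ form an $F[t]$-basis of this ring. Each
$\zeta_j(x_i)$ is a coefficient of $\prod_{l\ne i}(X-x_l)$, so it has
degree at most $h$ by \eqref{eq:Gauss}. The remainders of the
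$f_x\zeta_j$ modulo $f$ are thus $n$ independent elements that lie in all
the finite lattices and in $t^hE_\infty$. This proves (c).
\end{proof}

Identify $V_h\otimes_kF$ with $H^0(\PP^1_F,\cO(h)^n)$. Let
$\cU\subseteq\cO(h)^n$ be the subsheaf generated by $T$, and let $\rho$ be
its rank. Then
\begin{equation}\label{eq:splitting}
 \cU\simeq\bigoplus_{i=1}^\rho\cO(u_i),\qquad
 h\ge u_1\ge\cdots\ge u_\rho\ge0.
\end{equation}
Since $\dim T\le\deg\cU+\rho$, Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:d-U}
 d\le\deg\cU+n+\theta h/3.
\end{equation}

\begin{corollary}\label{cor:slopes}
We have $\deg\cU\le\min(\rho,\,n+1-\rho)\,h$.
\end{corollary}
\begin{proof}
The bound $\rho h$ follows from \eqref{eq:splitting}. By
Proposition~\ref{prop:bundle}(a), $\cU$ is also a subsheaf of $\cE$. The
quotient of $\cE$ by the saturation of $\cU$ has rank $n-\rho$. By part
(c), its degree is at least $-(n-\rho)h$. Now use part (b).
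\end{proof}

\section{Osculating spaces in odd degree}\label{sec:odd}

Corollary~\ref{cor:slopes} gives $\deg\cU\le\sigma(n)h$ except when $n$ is
odd and $\rho=(n+1)/2$. We treat that case with higher derivatives of the
family.

\begin{lemma}\label{lem:osculating}
There is a set $M\subset\Z_{\ge0}^\rho$ of $n-\rho$ multi-indices, each
with $|\alpha|\ge2$, such that
\begin{equation}\label{eq:osculating}
 \deg\cU+\sum_{\alpha\in M}\alpha\cdot u\le nh,
 \qquad u=(u_1,\ldots,u_\rho).
\end{equation}
\end{lemma}
\begin{proof}
Let $U_j$ be the $F(t)$-span of all $\delta_1\cdots\delta_if$ with
$1\le i\le j$, and let $\cV_j$ be the subbundle of $\cO(h)^n$ with generic
fibre $U_j$. Thus $\cV_1$ is the saturation of $\cU$. By
Lemma~\ref{lem:T}, $U_n$ contains $\delta_0^if=\partial_x^if$ for
$1\le i\le n$. These have degrees $n-1,\ldots,0$ in $x$, so
$\cV_n=\cO(h)^n$.

Let $j\ge2$. The commutator of two derivations is a derivation. Hence the
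class of $\delta_1\cdots\delta_jf$ modulo $U_{j-1}$ is symmetric in the
$\delta_i$. It is $F$-linear in $\delta_1$, and so in each of them.
Suppose that $\sum_lc_l\,\delta^{(l)}f=0$ with $c_l\in F(t)$. Applying
$\delta_1\cdots\delta_{j-1}$ and using Leibniz's rule gives
\[
 \sum_lc_l\,\delta_1\cdots\delta_{j-1}\delta^{(l)}f\in U_{j-1}.
\]
We therefore obtain an $F(t)$-linear surjection
$\Sym^jU_1\to U_j/U_{j-1}$. Products of $j$ elements of $T$ generate the
sheaf $\Sym^j\cU$, and they are sent to global sections of
$\cV_j/\cV_{j-1}$. The surjection thus comes from a map of bundles
\[
 \Sym^j\cU=\bigoplus_{|\alpha|=j}\cO(\alpha\cdot u)
 \longrightarrow\cV_j/\cV_{j-1}.
\]
Choose summands whose images form a basis at the generic point. The sum of
their degrees is at most $\deg(\cV_j/\cV_{j-1})$. Adding over
$2\le j\le n$, and using $\deg\cU\le\deg\cV_1$, proves
\eqref{eq:osculating}.
\end{proof}

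\begin{proof}[Proof of Theorem~\ref{thm:dimension}(a)]
By \eqref{eq:d-U}, it suffices to show that $\deg\cU\le\sigma(n)h$. We may
assume that $n\ge5$ is odd and $\rho=(n+1)/2$. Put
\[
 D=\sum_i(h-u_i)=\rho h-\deg\cU,\qquad
 \gamma=\rho-\sigma(n)=\frac{2(n-2)}{3(n-1)}\ge\frac12,
\]
and suppose that $D<\gamma h$. Inequality \eqref{eq:osculating} reads
\[
 \sum_{\alpha\in M}(\alpha\cdot u-h)\le D.
\]
The term for $\alpha=(0,\ldots,0,2)$ is at least $h-2D$. For any other
$\alpha$ with $|\alpha|=2$, it is at least
$u_{\rho-1}+u_\rho-h\ge h-D$. For $|\alpha|\ge3$, it is at least $2h-3D$.
Since $\frac12\le\gamma\le1$, every term exceeds $(1-2\gamma)h$, and all
but at most one exceed $(2-3\gamma)h$. There are $(n-1)/2$ terms, so
\[
 \gamma>1-2\gamma+\frac{n-3}2(2-3\gamma).
\]
The two sides are equal by the definition of $\gamma$, a contradiction.
\end{proof}

\section{Pencils with even monodromy}\label{sec:pencils}

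For a monic $P\in k[x]$ of degree $n$, define the closed cone
\[
 C(P)=\{g\in V_0:\disc_x(P+sg)\text{ is a square in }k[s]\}.
\]
We bound its dimension by Castelnuovo's method of counting quadrics. We
use the general position lemma in the following form
\cite[Section~1]{Rathmann}. Let $X\subset\PP^w$, $w\ge3$, be a
nondegenerate integral curve over an algebraically closed field. Suppose
that $X$ is not strange, that is, its tangent lines at smooth points have
no point in common. Then a general hyperplane section of $X$ is in
linearly general position.

If $X$ is strange, projection from the common point is inseparable, so the
characteristic is positive and at most $\deg X$. The lemma therefore
applies to all the curves of degree at most $n$ considered here.

\begin{proposition}\label{prop:pencils}
If $n\ge4$ and $\disc(P)\Theta(P)\ne0$, then $\dim C(P)\le(n+2)/3$.
\end{proposition}
\begin{proof}
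Let $C$ be a component of $C(P)$, of dimension $w$. We may assume that
$w\ge3$. Let $L$ be a separable closure of $k(C)$, let $g$ be the generic
point, and write
\[
 \phi=\frac gP=\sum_{i=1}^\nu\frac{r_i}{x-x_i},\qquad r_i\in L^\times.
\]
Here $x_1,\ldots,x_\nu\in k$ are some of the roots of $P$. The map
$\phi:\PP^1\to\PP^1$ has degree $\nu\le n$, and its polar divisor $B$ is
reduced. Its ramification divisor $R$ has degree $2\nu-2$ and is disjoint
from $B$. The finite points of $R$ are roots of a polynomial of degree
less than $2n$, so they are defined over $L$.

Write $R=\sum_bR_b$, where $R_b$ is the part above the branch point $b$.
The roots of $P+sg$ consist of $n-\nu$ constants and the fibre of $\phi$
over $-1/s$. Since its discriminant is a nonzero square in
$\overline L[s]$, the monodromy of $\phi$ consists of even permutations.
An inertia generator at $b$ has sign $(-1)^{\deg R_b}$. Hence
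\begin{equation}\label{eq:Rb}
 \deg R_b\ge2\qquad\text{for every branch point }b.
\end{equation}

Let $\Lambda\subseteq H^0(\PP^1_{\overline L},\cO(B))$ be the
$\overline L$-span of $1$ and the functions
\[
 \delta\phi=\sum_i\frac{\delta r_i}{x-x_i},\qquad\delta\in\Der_k(L).
\]
The $r_i$ generate $k(C)$, so $\dim\Lambda=w+1$. As $C$ is a cone, the
Euler derivation shows that $\phi\in\Lambda$. In particular $\Lambda$ has
no base point.

Consider a point above $b$ with ramification index $e\ge2$. Take the local
parameter $z=x-\xi$ if the point is $\xi\in L$, and $z=1/x$ if it is
infinity. In both cases $\delta z\in L$. From $\phi\equiv b\pmod{z^e}$ we
obtain $\delta\phi\equiv\delta b\pmod{z^{e-1}}$. The value $\delta b$ is
the same at all points above $b$. Thus every element of $\Lambda$ is
constant on each of the schemes $R_b$. The same is true of the span
$\Lambda^2$ of products of two elements of $\Lambda$.

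Choose a rational function $\ell$ of degree one whose pole $Q$ lies
outside $R$ and $B$. By \eqref{eq:Rb}, $\ell$ is not constant on any
$R_b$. If both $\psi$ and $\ell\psi$ belong to $\Lambda^2$, then $\psi$
must vanish on every $R_b$, and also at $Q$. The divisor $2B-R-Q$ has
degree one, so $\dim(\Lambda^2\cap\ell\Lambda^2)\le2$. On the other hand,
$\Lambda^2+\ell\Lambda^2$ lies in $H^0(\cO(2B+Q))$, which has dimension
$2\nu+2$. Therefore
\begin{equation}\label{eq:upper-square}
 \dim\Lambda^2\le\nu+2.
\end{equation}

The system $\Lambda$ maps $\PP^1$ with some degree $\mu$ onto a
nondegenerate curve $X\subset\PP^w$. We have $\deg X=\nu/\mu\ge w$. If
$\mu\ge3$, then $w\le n/3$.

If $\mu=2$, then $\phi$ is invariant under an involution of $\PP^1$. This
involution permutes the poles of $\phi$ and fixes none of them, since they
are simple. There are $\nu\ge2w\ge6$ poles, which contradicts
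$\Theta(P)\ne0$.

Suppose finally that $\mu=1$. The zeros of a general section
$\psi\in\Lambda$ map to $\nu$ points of $\PP^{w-1}$ in linearly general
position. Any $\min(\nu,2w-1)$ of them impose independent conditions on
quadrics, since two hyperplanes can be chosen to contain all of them
except a prescribed one. The restriction of $\Lambda^2$ to these points
kills $\psi\Lambda$. Hence
\[
 \dim\Lambda^2\ge w+1+\min(\nu,2w-1).
\]
Since $w\ge3$, comparison with \eqref{eq:upper-square} shows that the
minimum is $2w-1$, and that $3w\le\nu+2$.
\end{proof}

\begin{remark}
The condition on $\Theta$ is needed. If $n$ is even and $P$ is an even
polynomial, then $C(P)$ contains every even $g$ with $g(0)=0$. These form
a space of dimension $n/2-1$.
\end{remark}

\section{Bend-and-break and proofs of the main results}\label{sec:completion}

Put $m=\lfloor h/2\rfloor+1$. For distinct $t_1,\ldots,t_m\in k$, consider
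the affine-linear map
\[
 \pi(f)=\bigl(f(t_1,x),\ldots,f(t_m,x)\bigr).
\]

\begin{proposition}\label{prop:break}
Let $f_0\in\cS_h$, and suppose that $\disc(f_0)\Theta(f_0)$ vanishes at
none of the $t_j$. Then the fibre of $\pi|_{\cS_h}$ through $f_0$ has
dimension at most $(n+2)(h+1)/6$.
\end{proposition}
\begin{proof}
Put $\omega(t)=\prod_j(t-t_j)$ and $P_j=f_0(t_j,x)$. The fibre is
identified with the set of $g\in V_{h-m}$ such that
$f_0+\omega g\in\cS_h$. Let $\Phi$ be a component of this set of positive
dimension. Intersect its projective closure with the hyperplane at
infinity, and let $\Phi_\infty\subseteq V_{h-m}$ be the affine cone over
the intersection. Then $\dim\Phi_\infty=\dim\Phi$.

Let $g\in\Phi_\infty$ be nonzero. Choose an irreducible curve in the
projective closure that passes through the corresponding point and meets
$\Phi$. Its normalization supplies a $k((z))$-point
$\epsilon^{-1}\widetilde g$ of $\Phi$, where
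\[
 0\ne\epsilon\in zk[[z]],\qquad
 \widetilde g\in V_{h-m}\otimes k[[z]],\qquad
 \widetilde g\equiv g\pmod z.
\]
Substitute $t=t_j+\epsilon s$ in $f_0+\epsilon^{-1}\omega\widetilde g$.
The result is
\[
 f_0(t_j+\epsilon s,x)
 +\frac{\omega(t_j+\epsilon s)}{\epsilon}\,
   \widetilde g(t_j+\epsilon s,x).
\]
With $s$ in place of $t$, this is again a $k((z))$-point of $\cS_h$. Its
coefficients lie in $k[[z]]$, because $\omega(t_j)=0$. As $\cS_h$ is
closed, it contains the reduction modulo $z$, which is
\[
 P_j+s\,\omega'(t_j)g(t_j,x).
\]
Since $\omega'(t_j)\ne0$, we conclude that $g(t_j,x)\in C(P_j)$ for every
$j$.

An element of $V_{h-m}$ is determined by its values at $h-m+1$ of the
$t_j$. This many are available, since $h-m+1=\lceil h/2\rceil\le m$.
Proposition~\ref{prop:pencils} now gives
\[
 \dim\Phi=\dim\Phi_\infty\le\frac{n+2}3\Bigl\lceil\frac h2\Bigr\rceil
 \le\frac{(n+2)(h+1)}6.\qedhere
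\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}(b)]
Choose the $t_j$ outside the zeros of $\disc(f_0)\Theta(f_0)$, and retain
the notation of Section~\ref{sec:tangent}. Evaluation at one point maps
$T$ onto a space of dimension at most $\rho$. By Lemma~\ref{lem:T}, $T$
has codimension at most $\theta h/3$ in the generic tangent space. The
differential of $\pi|_Z$ thus has generic rank at most
$m\rho+\theta h/3$, and Lemma~\ref{lem:inseparable} gives
\[
 \dim\pi(Z)\le m\rho+4\theta h/3.
\]
Every nonempty fibre of $\pi|_Z$ has dimension at least $d-\dim\pi(Z)$.
Using Proposition~\ref{prop:break} and $2m\le h+2$, we obtain
\[
 2d\le\Bigl(\rho+\frac{n+2}3+\frac{8\theta}3\Bigr)h+3n.
\]
By \eqref{eq:d-U} and Corollary~\ref{cor:slopes}, we also have
\[
 d\le\Bigl(n+1-\rho+\frac\theta3\Bigr)h+n.
\]
These are the precise forms of \eqref{eq:two}. Their sum is
\[
 3d\le\Bigl(\frac{4n+5}3+3\theta\Bigr)h+4n.\qedhere
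\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:square}]
Take $k=\overline\F_q$, and note that
$(2n)^{2nh}=p^{\theta h}\le H^\theta$. Every polynomial counted by
$N_\square(H)$ lies on a component to which
Theorem~\ref{thm:dimension}(a) applies. Lemma~\ref{lem:degree} gives
\[
 N_\square(H)\le H^\theta q^{(\sigma(n)+\theta)h+n}
 =q^nH^{\sigma(n)+\eta}.
\]
The lower bound is Lemma~\ref{lem:lower}, since $W_n\le A_n$.

If $n\ge8$, Lemma~\ref{lem:Theta} shows that every polynomial with group
$A_n$ lies on a component to which Theorem~\ref{thm:dimension}(b) applies.
The same count then proves Theorem~\ref{thm:main}. For $n<8$ it follows
from Theorem~\ref{thm:square}, because $\sigma(n)\le(4n+5)/9$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:conjecture} and~\ref{cor:monotone}]
The hypothesis on $p$ says that $\eta\le1/180=1/18-1/20$. For $n=7,9$ we
have $n/2-\sigma(n)\ge1/18$. For $n\ge11$ we have
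\[
 \frac n2-\frac{4n+5}9=\frac{n-10}{18}\ge\frac1{18}.
\]
This proves Corollary~\ref{cor:conjecture}. The exponent in
Lemma~\ref{lem:lower} exceeds $(4n+5)/9$ by $(n-19)/18$ when $n$ is even,
and by $(n-28)/18$ when $n$ is odd. This proves
Corollary~\ref{cor:monotone}.
\end{proof}

\section{Small degrees and remaining cases}\label{sec:edges}

The table compares the exponent in \eqref{eq:conjecture} with the better
of our two upper bounds for $A_n$, omitting $\eta$. The last column is the
exponent in Lemma~\ref{lem:lower}.
\begin{center}
\begin{tabular}{@{}rrrr@{}}
\toprule
Degree $n$ & Conjectured for $A_n$ & Upper bound for $A_n$ & Lower bound for $W_n$\\
\midrule
6 & $3$ & $3$ & $5/2$\\
7 & $7/2$ & $31/9$ & $5/2$\\
8 & $4$ & $4$ & $7/2$\\
9 & $9/2$ & $53/12$ & $7/2$\\
10 & $5$ & $5$ & $9/2$\\
11 & $11/2$ & $27/5$ & $9/2$\\
12 & $6$ & $53/9$ & $11/2$\\
20 & $10$ & $85/9$ & $19/2$\\
100 & $50$ & $45$ & $99/2$\\
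\bottomrule
\end{tabular}
\end{center}
In the five degrees $4,5,6,8,10$ we prove only
$N(A_n;H)\ll H^{n/2+\eta}$. This is the conjectured upper bound with an
exponent that is off by $\eta$, and it leaves the conjectured lower bound
undecided. In larger degrees we do not determine the true exponent for
$A_n$. We also make no assertion in small characteristic, where the degree
in Lemma~\ref{lem:degree} is too large to neglect and ramification may be
wild.

\section{What the dimension bound says over the integers}\label{sec:integers}

The lower bounds in \cite{BBM} are obtained by specializing a polynomial
family over a box. Theorem~\ref{thm:dimension} holds in characteristic
zero with $\theta=0$, and so it limits every construction of this kind.

Let $\mathcal F\in\Q[z_1,\ldots,z_r][x]$ be monic of degree $n$, and
assume that its coefficient map $\A^r\to\A^n$ is generically finite. Give
$z_i$ a weight $\lambda_i>0$, and assume that every monomial in the
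coefficients of $\mathcal F$ has weight at most one. The integer points of
the box $|z_i|\le H^{\lambda_i}$ then give
$\asymp H^{\lambda_1+\cdots+\lambda_r}$ polynomials of height $O(H)$.

\begin{corollary}\label{cor:parametric}
If $n\ge8$ and $\mathcal F$ has Galois group $A_n$ over
$\Q(z_1,\ldots,z_r)$, then
\[
 \lambda_1+\cdots+\lambda_r\le\frac{4n+5}9.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:Theta}, there is a nonzero $J\in\Q[z_1,\ldots,z_r]$,
divisible by $\disc(\mathcal F)\Theta(\mathcal F)$, such that the
coefficient map has finite fibres on the set $J\ne0$. Take
$k=\overline\Q$, and substitute polynomials $z_i(t)\in k[t]$ of degree at
most $\lambda_ih$. The tuples with $J(z(t))\ne0$ form an irreducible
variety of dimension at least $h\sum_i\lambda_i$. This variety maps with
finite fibres into a component of $\cS_h$ satisfying the hypothesis of
Theorem~\ref{thm:dimension}(b). Hence
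$h\sum_i\lambda_i\le(4n+5)h/9+2n$. Let $h$ tend to infinity.
\end{proof}

For $n\ge11$, then, no such family can establish the lower bound in
\eqref{eq:conjecture}. Together with Corollary~\ref{cor:conjecture}, this
suggests that the lower bound is false over $\Z$ as well, although we do
not prove it.

\end{document}
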